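\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}[1][Proof]{\begin{trivlist}\item[]{\bf #1.}}
{\hfill $\square$\end{trivlist}}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\K}{{\cal K}}
\newcommand{\Ctwo}{{{\cal C}^2}}
\newcommand{\ddc}{{{\rm dd}^{\rm c}}}
\renewcommand{\d}{{\rm d}}
\newcommand{\supp}{{\rm supp}}

\title{A short proof of the decay of correlations\\ for H\'enon maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Dinh's theorem on exponential mixing for H\'enon maps and regular automorphisms of $\C^k$, with the same rate. It rests on the sub-mean inequality and the Chern-Levine-Nirenberg inequality.
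\end{abstract}

\section{Introduction}

Consider a polynomial automorphism $f$ of $\C^k$. Denote by $d_\pm$ the algebraic degrees of $f^{\pm1}$ and by $I_\pm$ their indeterminacy sets, which lie in the hyperplane $L_\infty:=\P^k\setminus\C^k$. We suppose throughout that $f$ is {\it regular}, that is, $I_+$ and $I_-$ are non-empty and disjoint. Then $d_\pm\geq2$, and the integer $s:=\dim I_-+1$ satisfies $1\leq s\leq k-1$ and $d_+^s=d_-^{k-s}$. Generalized H\'enon maps correspond to $k=2$, $s=1$.

From the dynamics we need only the following classical properties of the {\it Green functions} $G_\pm:=\lim d_\pm^{-n}\log^+|f^{\pm n}|$, see Sibony \cite[Chapter 2]{Sibony} or the survey \cite{DSrigidity}. We write $\ddc:=\frac{i}{\pi}\partial\overline\partial$.
\begin{itemize}
\item[(G1)] The functions $G_\pm$ are non-negative, continuous and p.s.h.\ on $\C^k$, and $G_\pm\circ f^{\pm1}=d_\pm G_\pm$.
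\item[(G2)] The closure in $\P^k$ of $\K_\pm:=\{G_\pm=0\}$ is $\K_\pm\cup I_\pm$. The function $G_\pm(z)-\log^+|z|$ is bounded outside any neighbourhood of $I_\pm$ in $\P^k$.
\item[(G3)] Put $T_\pm:=\ddc G_\pm$ on $\C^k$. The currents $T_+^s$ and $T_-^{k-s}$ are supported in $\K_+$ and $\K_-$ respectively, and $\mu:=T_+^s\wedge T_-^{k-s}$ is an $f$-invariant probability measure.
\end{itemize}
This measure, carried by the compact set $\K:=\K_+\cap\K_-$, is the {\it equilibrium measure} of $f$.

\begin{theorem}\label{main}
Let $f$ be a regular automorphism of $\C^k$ and put $\theta:=d_+^{s/k}$. There is a constant $c>0$ such that, for any real $\Ctwo$ functions $\varphi$, $\psi$ on $\C^k$ and any $n\geq0$,
$$\big|\langle\mu,(\varphi\circ f^n)\psi\rangle-\langle\mu,\varphi\rangle\langle\mu,\psi\rangle\big|
\leq c\,\theta^{-n}\|\varphi\|_\Ctwo\|\psi\|_\Ctwo.$$
In particular, when $k=2s$ the rate is $d_+^{-n/2}$.
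\end{theorem}

The case $k=2s$ is the theorem of Dinh \cite{Dinh}. For H\'enon maps, mixing without a rate goes back to Bedford-Smillie \cite{BS}. The restriction $k=2s$ was removed by Vigny \cite{Vigny}, who also treats birational maps. Our contribution is the proof, which is no longer in the general case than for H\'enon maps.

The argument in \cite{Dinh} solves the $\ddc$-equation in higher bidegree on projective space by means of a negative kernel. This yields a speed of convergence toward the Green current, which is applied to an automorphism of $\C^{4k}$ after extending and regularizing currents. Bianchi-Dinh \cite{BD} obtain exponential mixing of all orders working only in $\C^{2k}$, but they start from the same convergence theorem. Vigny and De Th\'elin-Vigny \cite{Vigny,DTV} use super-potentials. See also \cite{DNS} for horizontal-like maps and \cite{Wu} for p.s.h.\ observables.

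Below, no $\ddc$-equation has to be solved, and neither cohomology nor a convergence theorem for currents is used. They are replaced by the elementary estimate
$$\log^+|z-w|=\max\big(G_-(z),G_+(w)\big)+O(1)\qquad\mbox{on }\K_+\times\K_-.$$
Take the Monge-Amp\`ere measures of these two functions along the current $T_+^s\otimes T_-^{k-s}$. On p.s.h.\ test functions, the first dominates the copy of $\mu$ on the diagonal. The second is $\mu\otimes\mu$. The dynamics multiplies the size of the potentials by $\theta^n$ while their difference stays bounded, and this gives the rate.

Several ideas are borrowed. The product map $(f,f^{-1})$, the position of the diagonal at infinity, and the reduction to one-sided bounds for p.s.h.\ test functions come from \cite{Dinh}. The use of different times in the two factors when $k\neq2s$ comes from \cite{Vigny}. Proposition \ref{submean} is an instance of the plurisubharmonicity of slices used by Dinh-Sibony \cite[Theorem 2.1]{DSgeometry}, and Lemma \ref{product} is a variant of B\l ocki's product formula \cite{Blocki}. We prove both in the form needed.

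In Section 2 we bound the diagonal measure by a measure $\nu$ with continuous potentials. In Section 3 we show that the images of $\nu$ tend exponentially fast to $\mu\otimes\mu$. Theorem \ref{main} is deduced in Section 4.

\section{Smoothing of the diagonal}

We first list the standard facts on currents that we use, see \cite{BT} and \cite[Chapter III, \S3]{Demailly}. Let $R$ be a positive closed current on $\C^N$. For $g$ continuous and p.s.h., $\ddc g\wedge R:=\ddc(gR)$ is a positive closed current supported in $\supp(R)$. By iteration one defines $\ddc g_1\wedge\ldots\wedge\ddc g_p\wedge R$ for continuous p.s.h.\ functions $g_j$.
\begin{itemize}
\item[(P1)] This product is local, symmetric in the $g_j$, and continuous under locally uniform convergence of the $g_j$. In particular, by approximation, a wedge product of factors depending on separate groups of variables is their tensor product.
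\item[(P2)] It depends only on the restrictions of the $g_j$ to $\supp(R)$. This is clear from the definition, since positive currents have measure coefficients.
\item[(P3)] (Chern-Levine-Nirenberg inequality.) For balls $B\Subset B'$, the masses satisfy
$$\|\ddc g_1\wedge\ldots\wedge\ddc g_p\wedge R\|_B\leq c_{B,B'}\|R\|_{B'}\prod_{j=1}^p\ \sup_{B'\cap\supp(R)}|g_j|.$$
\end{itemize}
The usual proof of (P3) does give suprema over $\supp(R)$ only: one iterates the identity $\langle\ddc g\wedge R,\chi\beta\rangle=\langle R,g\,\ddc\chi\wedge\beta\rangle$, where $\chi$ is a cut-off function and $\beta$ is a power of the Euclidean K\"ahler form.

We work on $\C^k\times\C^k$, with coordinates $(z,w)$. Set
$$E:=\K_+\times\K_-,\qquad S:=T_+^s\otimes T_-^{k-s},\qquad \pi(z,w):=z-w.$$
Then $S$ is a positive closed $(k,k)$-current supported in $E$. Fix a smooth radial p.s.h.\ function $\ell$ on $\C^k$ with $\ell(a)=\log|a|$ for $|a|\geq1$, for instance a regularized maximum of $\log|a|$ and $-1$. The form $(\ddc\ell)^k$ is a smooth radial probability measure on the closed unit ball. Define
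$$u(z,w):=\ell(z-w)\qquad\mbox{and}\qquad\nu:=(\ddc u)^k\wedge S.$$
The positive measure $\nu$ is supported in $E\cap\{|z-w|\leq1\}$, a compact set by Lemma \ref{proper} below. The aim of this section is the following inequality.

\begin{proposition}\label{submean}
For every p.s.h.\ function $\phi$ of class $\Ctwo$ on $\C^k\times\C^k$,
$$\int\phi(z,z)\,\d\mu(z)\leq\langle\nu,\phi\rangle.$$
\end{proposition}

We begin with a consequence of the regularity of $f$.

\begin{lemma}\label{proper}
There is a constant $c>0$ such that $|z|+|w|\leq c(1+|z-w|)$ on $E$. In particular, $\pi$ is proper on $E$.
\end{lemma}
\begin{proof}
Otherwise, there are $(z_j,w_j)\in E$ with $|z_j|+|w_j|>j(1+|z_j-w_j|)$. Then $z_j$ and $w_j$ both tend to infinity, and $z_j/|z_j|-w_j/|w_j|\to0$. Along a subsequence, they converge in $\P^k$ to the same point of $L_\infty$. By (G2), this point lies in $I_+\cap I_-$, which is empty.
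\end{proof}

\begin{proof}[Proof of Proposition \ref{submean}]
For $a\in\C^k$, define a measure on $\C^k$ and a number by
$$\mu_a:=T_+^s\wedge\big(\ddc G_-(\cdot-a)\big)^{k-s},\qquad h(a):=\int\phi(z,z-a)\,\d\mu_a(z).$$
We have $\mu_0=\mu$. By (P1), $\mu_a$ depends continuously on $a$. It is supported in $\{z:\ (z,z-a)\in E\}$, which stays bounded when $a$ does, by Lemma \ref{proper}. So $h$ is continuous.

We claim that, for every smooth $(k,k)$-form $\Theta$ with compact support in $\C^k$,
\begin{equation}\label{fubini}
\int h\,\Theta=\langle S,\phi\,\pi^*\Theta\rangle.
\end{equation}
This holds for any continuous $\phi$. Indeed, both sides involve only the values of $\phi$ on the compact set $E\cap\pi^{-1}(\supp(\Theta))$, so we may take $\phi$ with compact support. If $G_\pm$ are replaced by their smoothings by convolution, (\ref{fubini}) is Fubini's theorem in the coordinates $(z,a)=(z,z-w)$, because $\Theta(a)$ annihilates every term of $S$ containing some $\d a_j$ or $\d\overline a_j$. We then pass to the limit by (P1). On the left we also use dominated convergence, the bound being given by (P3).

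Identity (\ref{fubini}) says that $h=\pi_*(\phi S)$. As $S$ is closed and $\pi$ is proper on its support,
$$\ddc h=\pi_*(\ddc\phi\wedge S)\geq0.$$
Thus $h$ is p.s.h. The sub-mean inequality and (\ref{fubini}) with $\Theta=(\ddc\ell)^k$ give
$$\int\phi(z,z)\,\d\mu(z)=h(0)\leq\int h\,(\ddc\ell)^k=\langle\nu,\phi\rangle,$$
as required.
\end{proof}

\section{Convergence toward the product measure}

For $n\geq0$, let $m$ be the integer part of $sn/k$ and define
$$F_n(z,w):=\big(f^{n-m}(z),f^{-m}(w)\big).$$
This automorphism preserves $E$ and $\mu\otimes\mu$. Since $\theta^k=d_+^s=d_-^{k-s}$, the choice of $m$ gives
\begin{equation}\label{times}
d_+^m\leq\theta^n\qquad\mbox{and}\qquad d_-^{n-m}\leq d_-\theta^n.
\end{equation}
We are going to prove the following estimate.

\begin{proposition}\label{speed}
There are a ball $B\subset\C^{2k}$ and a constant $c>0$ such that, for every $\Ctwo$ function $\phi$ on $\C^{2k}$ and every $n\geq0$,
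$$\big|\langle\nu,\phi\circ F_n\rangle-\langle\mu\otimes\mu,\phi\rangle\big|\leq c\,\theta^{-n}\|\phi\|_{\Ctwo(B)}.$$
\end{proposition}

For this purpose, we compare $u$ with the continuous p.s.h.\ function
$$v(z,w):=\max\big(G_-(z),G_+(w)\big).$$

\begin{lemma}\label{bounded}
There is a constant $C>0$ such that $|u-v|\leq C$ on $E$. The set $L:=E\cap\{v\leq C\}$ is compact.
\end{lemma}
\begin{proof}
The closure of $\K_+$ in $\P^k$ does not meet $I_-$. Hence, by (G2), $G_-(z)=\log^+|z|+O(1)$ on $\K_+$. In the same way, $G_+(w)=\log^+|w|+O(1)$ on $\K_-$. So $v=\log^+(|z|+|w|)+O(1)$ on $E$. By Lemma \ref{proper}, the same is true for $u=\log^+|z-w|+O(1)$. Both assertions follow.
\end{proof}

\begin{lemma}\label{product}
We have $(\ddc v)^k\wedge S=\mu\otimes\mu$.
\end{lemma}
\begin{proof}
Put $R:=(\ddc v)^s\wedge S$. On the open set $\{G_+(w)>G_-(z)\}$ we have $v=G_+(w)$, hence $R=T_+^s\otimes\mu$. This current vanishes there, since $G_+(w)>0$ and $\mu$ is supported in $\K_+$. Therefore $v=G_-(z)$ on $\supp(R)$. By (P2) and (P1),
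$$(\ddc v)^k\wedge S=\big(\ddc G_-(z)\big)^{k-s}\wedge R=(\ddc v)^s\wedge\big(\mu\otimes T_-^{k-s}\big).$$
On the support of $\mu\otimes T_-^{k-s}$ we have $G_-(z)=0$, hence $v=G_+(w)$. By (P2) again, the last product equals $\mu\otimes(T_+^s\wedge T_-^{k-s})=\mu\otimes\mu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{speed}]
On $\supp(\nu)$ we have $u\leq0$, so $\supp(\nu)\subset L$ by Lemma \ref{bounded}. By (G1), $v\circ F_n\leq v$, so $F_n(L)\subset L$. Thus all the measures $(F_n)_*\nu$ are supported in $L$, and so is $\mu\otimes\mu$. Fix balls $B\Subset B'$ containing $L$ and a smooth function $\chi$, with compact support in $B$, equal to 1 on $L$.

Put $u_n:=u\circ F_n^{-1}$ and $v_n:=v\circ F_n^{-1}$. Since $E$ is invariant, Lemma \ref{bounded} gives
\begin{equation}\label{difference}
|u_n-v_n|\leq C\quad\mbox{on }E.
\end{equation}
By (G1) and (\ref{times}),
$$0\leq v_n=\max\big(d_-^{n-m}G_-(z),\,d_+^mG_+(w)\big)\leq d_-\theta^nv.$$
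So $u_n$ and $v_n$ are $O(\theta^n)$ uniformly on $E\cap B'$. By (P3), the positive closed current
$$R_n:=\sum_{j=0}^{k-1}(\ddc u_n)^j\wedge(\ddc v_n)^{k-1-j}\wedge S,$$
which is supported in $E$, satisfies
\begin{equation}\label{mass}
\|R_n\|_B\leq c'\theta^{(k-1)n}
\end{equation}
with $c'$ independent of $n$.

Again by (G1), we have $(F_n)_*S=d_+^{-s(n-m)}d_-^{-(k-s)m}S=\theta^{-kn}S$. Using the invariance of $\mu\otimes\mu$ and Lemma \ref{product}, we obtain
\begin{align*}
(F_n)_*\nu-\mu\otimes\mu&=(F_n)_*\big[(\ddc u)^k\wedge S-(\ddc v)^k\wedge S\big]\\
&=\theta^{-kn}\big[(\ddc u_n)^k\wedge S-(\ddc v_n)^k\wedge S\big]\\
&=\theta^{-kn}\,\ddc\big[(u_n-v_n)R_n\big].
\end{align*}
Test this identity against $\chi\phi$, which equals $\phi$ on $L$:
$$\langle\nu,\phi\circ F_n\rangle-\langle\mu\otimes\mu,\phi\rangle=\theta^{-kn}\big\langle R_n,(u_n-v_n)\,\ddc(\chi\phi)\big\rangle.$$
By (\ref{difference}) and (\ref{mass}), the right-hand side has modulus at most $c\,\theta^{-n}\|\phi\|_{\Ctwo(B)}$.
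\end{proof}

\section{Rate of mixing}

We can now prove Theorem \ref{main}. For a real $\Ctwo$ function $\phi$ on $\C^k\times\C^k$, set
$$\Lambda_n(\phi):=\int\phi\big(f^{n-m}(z),f^{-m}(z)\big)\,\d\mu(z)-\langle\mu\otimes\mu,\phi\rangle.$$
If $\phi$ is p.s.h., so is $\phi\circ F_n$. Proposition \ref{submean} applied to $\phi\circ F_n$, followed by Proposition \ref{speed}, then yields
\begin{equation}\label{onesided}
\Lambda_n(\phi)\leq\langle\nu,\phi\circ F_n\rangle-\langle\mu\otimes\mu,\phi\rangle\leq c\,\theta^{-n}\|\phi\|_{\Ctwo(B)}.
\end{equation}
This upper bound is enough, because $\Lambda_n$ vanishes on a strictly p.s.h.\ function. Indeed, for $\rho(z,w):=|z|^2+|w|^2$, the invariance of $\mu$ gives $\Lambda_n(\rho)=0$.

By homogeneity, we may suppose that $\|\varphi\|_\Ctwo\leq1$ and $\|\psi\|_\Ctwo\leq1$. Put $\Phi(z,w):=\varphi(z)\psi(w)$. There is a constant $A>0$, depending only on $k$, such that both functions $A\rho\pm\Phi$ are p.s.h.\ on $\C^{2k}$. Their $\Ctwo$ norms on $B$ are bounded independently of $\varphi$ and $\psi$. So (\ref{onesided}) gives
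$$\pm\Lambda_n(\Phi)=\Lambda_n(A\rho\pm\Phi)\leq c''\theta^{-n},$$
where $c''$ depends only on $f$. Finally, since $\mu$ is invariant under $f^m$,
$$\Lambda_n(\Phi)=\langle\mu,(\varphi\circ f^n)\psi\rangle-\langle\mu,\varphi\rangle\langle\mu,\psi\rangle.$$
This proves Theorem \ref{main}. \hfill$\square$

\medskip

Multiplying $\varphi$ and $\psi$ by a fixed cut-off function equal to 1 on $\K$ shows that the $\Ctwo$ norms in Theorem \ref{main} may be taken on any given neighbourhood of $\K$. The constant then depends on that neighbourhood.

\end{document}
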